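\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aT}{\mathrm{T}}
\newcommand{\aK}{\mathrm{K}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Generalized pregroups and zigzags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the axioms $\aT_n$ of Kushner and Lipschutz, which weaken the last axiom in Stallings' definition of a pregroup, do not in general force a partial multiplication table to embed in a group. There is a counterexample with 33 elements for $n=14$, and for $n=59$ there is one which also satisfies the auxiliary axiom $\aK$. We then prove that Rimlinger's structure theorem for finite pregroups nevertheless holds for every $n$: the universal groups of finite $\aT_n$-prees, embeddable or not, are precisely the finitely generated virtually free groups. In particular, embeddability is decidable for these prees.
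\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The problem of recognizing when a partial multiplication table embeds in a group has been studied since the early days of amalgamated products. Evans \cite{Evans} showed that for finite tables it is equivalent to the uniform word problem, so it is undecidable, and much of the literature is a search for usable sufficient conditions. Baer \cite{Baer} gave such conditions in 1950. The best known are those of Stallings \cite{Stallings}, whose \emph{pregroups} treat amalgamated products and HNN extensions at once. Pregroups have since been applied to rewriting systems \cite{DDM} and to fusion systems \cite{LM}. Two theorems anchor the subject. Stallings proved that every pregroup embeds in its universal group, and Rimlinger \cite{Rimlinger} proved that the universal groups of finite pregroups are exactly the finitely generated virtually free groups.

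Most of Stallings' axioms are mild. They ask for an identity, inverses, and a weak associative law, and a table satisfying them is called a \emph{pree}. The strength lies in the last axiom, which says that if $ab$, $bc$, and $cd$ are defined, then so is one of the triple products $abc$ and $bcd$. We can picture a defined product as a triangle. Then $ab$ and $bc$ are two triangles sharing a side, and $abc$ is defined when these two triangles are faces of a tetrahedron. The last axiom asks for such a tetrahedron somewhere in every strip of three triangles.

This requirement already fails in simple examples. Take an amalgamated product $G_0\ast_A G_1\ast_B G_2$, and multiply two elements of $G_0\cup G_1\cup G_2$ whenever they lie in a common $G_i$. For typical $a\in G_0$, $b\in A$, $c\in B$, and $d\in G_2$, neither $abc$ nor $bcd$ is defined. However, such a sequence cannot be made longer, since it has reached both ends of the tree of groups. Trees of larger diameter lead to the following hierarchy, which originates in work of Kushner and Lipschutz.

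\vspace{2mm}
\noindent\textbf{Definition \ref{def:Tn}.} A pree satisfies \emph{axiom $\aT_n$} if, whenever $a_1a_2,a_2a_3,\ldots,a_{n+2}a_{n+3}$ are all defined, some triple product $a_ia_{i+1}a_{i+2}$ is defined.
\vspace{2mm}

The $\aT_1$-prees are the pregroups. Kushner--Lipschutz \cite{KL1}, \cite{KL2} and Hoare \cite{Hoare} extended Stallings' embedding theorem to further small values of $n$, in some cases under an auxiliary axiom $\aK$ which we recall in Section \ref{sec:background}; see \cite{GLS} for a survey. These arguments are specific to small $n$. To our knowledge it has remained open whether $\aT_n$, alone or together with $\aK$, implies embeddability for every $n$. Our first result answers both forms of the question in the negative.

\vspace{2mm}
\noindent\textbf{Theorem \ref{thm:counter}.} \emph{There is a non-embeddable $\aT_{14}$-pree with $33$ elements. For every $k\geq 6$ not divisible by $5$, there is a non-embeddable pree with $12k+3$ elements which satisfies $\aK$ and $\aT_{10k-1}$, and in which every set of fewer than $2k$ elements embeds in a group.}
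\vspace{2mm}

The examples come from slitting a triangulated sphere along an edge. The use of spheres as obstructions to embedding goes back to Lambek \cite{Lambek}, and closely related partial groups, built from pairs of triangulated polygons, are studied by Hackney--Lynd--Salati \cite{HLS}. What we add is that $\aT_n$ can be read off from the \emph{zigzags}, or Petrie polygons, of the sphere: it holds for some $n$ as soon as every zigzag runs through the slit.

Once Stallings' theorem fails, one might expect Rimlinger's to fail with it, since the structure theory of pregroups rests on Stallings' description of reduced words. Our second result says that it does not.

\vspace{2mm}
\noindent\textbf{Theorem \ref{thm:quasitree}.} \emph{Let $P$ be a $\aT_n$-pree whose map to its universal group $U(P)$ is finite-to-one, as happens when $P$ is finite or embeddable. Then the Cayley graph of $U(P)$ with respect to $P$ is quasi-isometric to a tree.}

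\vspace{2mm}
\noindent\textbf{Corollary \ref{cor:vfree}.} \emph{For every $n\geq 1$, the universal groups of finite $\aT_n$-prees are precisely the finitely generated virtually free groups.}
\vspace{2mm}

It follows that a finite $\aT_n$-pree embeds in a group if and only if it embeds in a finite group, and that a single algorithm decides embeddability for all $n$ (Corollary \ref{cor:decidable}). So although the axioms $\aT_n$ do not guarantee an embedding, they do make the embedding problem solvable.

The proof of Theorem \ref{thm:quasitree} does not use normal forms. On a triangulated surface, a $2$-cocycle supported on one triangle can be pushed along a zigzag without changing its cohomology class. In a general pree, strips branch and triangles lie in simplices of high dimension. We show that an inclusion--exclusion over cliques still gives a way to push cocycles, and under $\aT_n$ nothing is left after $n+1$ steps.

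Two questions remain. We do not determine the least $n$ for which there is a non-embeddable $\aT_n$-pree, and we do not know whether the finite-to-one hypothesis can be removed from Theorem \ref{thm:quasitree}.

\subsection{Organization}

Section \ref{sec:background} collects the definitions and the results we quote. In Section \ref{sec:examples}, we construct the non-embeddable prees. In Section \ref{sec:weights}, we introduce weights and the operator which moves them along strips, and in Section \ref{sec:universal} we apply this operator to universal groups. Appendix \ref{sec:higher} records a consequence for the higher cohomology of clique complexes.

\section{Background}\label{sec:background}

\subsection{Prees}

A \emph{pree} is a set $P$ with an element $1$, a map $a\mapsto a^{-1}$, and a partially defined product, subject to the following axioms.
\begin{enumerate}
\item The products $1a$ and $a1$ are defined and equal to $a$.
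\item The products $aa^{-1}$ and $a^{-1}a$ are defined and equal to $1$.
\item If $ab$ and $bc$ are defined, then $(ab)c$ is defined if and only if $a(bc)$ is, and in that case they are equal.
\end{enumerate}
When all the products in (3) are defined, we say that \emph{$abc$ is defined}.

We also need \emph{prees with many objects}, which relate to prees as groupoids relate to groups. Here each element is an arrow with a source and a target, and each object has an identity. A product $ab$ can only be defined if $b$ starts where $a$ ends, and it then runs from the source of $a$ to the target of $b$. The axioms are the same.

Two arrows $x$ and $y$ with the same source are \emph{adjacent}, written $x\sim y$, if $x^{-1}y$ is defined. We write $N(x)$ for the set of arrows adjacent to $x$, which includes $x$ itself. The following facts are standard.

\begin{lem}\label{lem:basic}
In a pree, possibly with many objects, the following hold.
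\begin{enumerate}
\item We have $(a^{-1})^{-1}=a$. If $ab$ is defined, then $a^{-1}(ab)=b$, $(ab)b^{-1}=a$, and $b^{-1}a^{-1}=(ab)^{-1}$. In particular, adjacency is symmetric.
\item The map $y\mapsto x^{-1}y$ is a bijection $N(x)\to N(x^{-1})$. For $y,z\in N(x)$, we have $y\sim z$ if and only if $x^{-1}y\sim x^{-1}z$, and in that case $(x^{-1}y)^{-1}(x^{-1}z)=y^{-1}z$.
\end{enumerate}
\end{lem}

\begin{proof}
The first three identities are axiom (3) applied to $(a,a^{-1},(a^{-1})^{-1})$, to $(a^{-1},a,b)$, and to $(a,b,b^{-1})$. For $c=ab$, they give in turn $cb^{-1}=a$, then $c^{-1}a=b^{-1}$, and then $b^{-1}a^{-1}=c^{-1}$. They also show that $w\mapsto xw$ is inverse to the map in (2). The last claim is axiom (3) applied to $(y^{-1},x,x^{-1}z)$.
\end{proof}

\subsection{The universal group}\label{sub:universal}

The \emph{universal group} $U(P)$ of a pree $P$ is the monoid with generators $[x]$ for $x\in P$, in which $[1]$ is set equal to the empty word and $[x][y]=[xy]$ whenever $xy$ is defined. It is a group by axiom (2). We write $\bar x$ for the image of $x$ in $U(P)$.

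We say that $P$ is \emph{embeddable} if $x\mapsto\bar x$ is injective, or equivalently if $P$ has a product-preserving injection into some group. A subset $Q\subseteq P$ \emph{embeds in a group} if it has an injection into a group preserving each relation $xy=z$ with $x,y,z\in Q$.

The \emph{Cayley graph} of $U(P)$ has the elements of $U(P)$ as vertices, with $g$ joined to $g\bar x$ whenever $\bar x\neq 1$. We denote its path metric by $\dist$.

\subsection{Strips and the axioms $\aT_n$ and $\aK$}

A \emph{strip} of length $m$ is a sequence $(a_1,\ldots,a_m)$ such that every $a_ia_{i+1}$ is defined. It is \emph{reduced} if no $a_ia_{i+1}a_{i+2}$ is defined.

\begin{defn}\label{def:Tn}
Given $n\geq 1$, a pree satisfies \emph{axiom $\aT_n$}, and is a \emph{$\aT_n$-pree}, if it has no reduced strip of length $n+3$. It satisfies \emph{axiom $\aK$} if $(ab)(cd)$ is undefined for every reduced strip $(a,b,c,d)$.
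\end{defn}

Note that $\aT_n$ implies $\aT_{n+1}$. See \cite{Lipschutz} for equivalent forms of $\aK$. We use one direction of Rimlinger's theorem \cite{Rimlinger}: every finitely generated virtually free group is the universal group of a finite $\aT_1$-pree.

\subsection{Quasi-trees}\label{sub:quasitrees}

We quote two facts from geometric group theory.
\begin{enumerate}
\item \cite[Thm.~4.6]{Manning} A geodesic metric space is quasi-isometric to a simplicial tree if and only if there is a constant $\Delta$ with the following property: any two points have a midpoint $m$ such that every path between them passes within distance $\Delta$ of $m$.
\item \cite[Ch.~7]{GH}, \cite{Antolin} A group whose Cayley graph with respect to a finite generating set is quasi-isometric to a tree is virtually free.
\end{enumerate}

\section{Non-embeddable $\aT_n$-prees}\label{sec:examples}

In this section, we associate a pree to a triangulated sphere with a chosen edge and describe its reduced strips. We then choose spheres for which these strips have bounded length.

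\subsection{From spheres to prees}

Let $\Sigma$ be a simplicial complex homeomorphic to the $2$-sphere in which every vertex has degree at least $4$, and let $e$ be an edge of $\Sigma$. Slitting $\Sigma$ along $e$ gives a disc $D$ with the same vertices and triangles. The edge $e$ is replaced by the two boundary edges of $D$, each of which lies on only one triangle.

\begin{defn}
Let $P(\Sigma,e)$ consist of an element $1=1^{-1}$ and the oriented edges of $D$, where $x^{-1}$ is the reverse of $x$. The defined products are $1x=x1=x$ and $xx^{-1}=1$, together with $xy=z$ whenever $x\colon u\to v$, $y\colon v\to w$, and $z\colon u\to w$ are the three sides of a triangle of $D$.
\end{defn}

Since a triangle is determined by its vertices, no product is assigned two values.

\begin{defn}
A \emph{zigzag} in $\Sigma$ is a sequence of vertices $(v_i)_{i\in\Z}$ such that any three consecutive terms span a triangle and $v_{i+3}\neq v_i$ for all $i$. Its \emph{edges} are the edges $\{v_i,v_{i+1}\}$.
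\end{defn}

Every edge of $\Sigma$ lies on exactly two triangles, so an ordered triangle extends to a zigzag in exactly one way.

\begin{lem}\label{lem:ispree}
The table $P(\Sigma,e)$ is a pree. If $(a_1,\ldots,a_m)$ is a reduced strip with $m\geq 4$, then the $a_i$ map to consecutive edges of a zigzag in $\Sigma$, and none of $a_2,\ldots,a_{m-1}$ maps to $e$.
\end{lem}

\begin{proof}
Axioms (1) and (2) hold by definition, and we see directly that $x^{-1}(xy)=y$ and $(xy)y^{-1}=x$ whenever $xy$ is defined. To check axiom (3), suppose that $ab$ and $bc$ are defined. If $b=1$, both bracketings are $ac$. If one of $a$, $c$, $ab$, and $bc$ is $1$, then both bracketings are defined and equal.

In the remaining case we have $a\colon u\to v$, $b\colon v\to w$, and $c\colon w\to z$, where $a,b$ are sides of a triangle $uvw$ and $b,c$ are sides of a triangle $vwz$. If $z=u$, the triangles coincide and both bracketings equal $1$. Suppose that $z\neq u$. If $(ab)c$ were defined, then $uwz$ would be a triangle and $w$ would have degree $3$. If $a(bc)$ were defined, then $uvz$ would be a triangle and $v$ would have degree $3$. Hence neither is defined, and axiom (3) holds. Note that in this last situation $b$ lies on two triangles, so it is not a boundary edge of $D$.

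Now take a reduced strip with $m\geq 4$. Each $a_i$ is the first or last term of some consecutive triple, so the first paragraph shows that no $a_i$ and no $a_ia_{i+1}$ equals $1$. Every consecutive triple is therefore in the situation $z\neq u$ above, which proves the claim.
\end{proof}

We can now express each of the properties we need in terms of $\Sigma$.

\begin{prop}\label{prop:sphere}
Let $P=P(\Sigma,e)$, and let $f$ be the number of triangles of $\Sigma$.
\begin{enumerate}
\item The pree $P$ is not embeddable.
\item Every set of fewer than $f/2$ elements of $P$ embeds in a group.
\item If $\ell\geq 2$ and $e$ occurs among any $\ell$ consecutive edges of any zigzag, then $P$ satisfies $\aT_{\ell-1}$.
\item If every vertex of $\Sigma$ has degree at least $5$, then $P$ satisfies $\aK$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e'$ and $e''$ be the boundary edges of $D$, oriented so that they have the same source.

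(1) The product in $U(P)$ along an edge path of $D$ is unchanged by canceling a backtrack or by moving the path across a triangle. Since $D$ is simply connected, the distinct elements $e'$ and $e''$ have the same image.

(2) An edge lies on at most two triangles, so for such a set $Q$ there is a triangle $t$ with no side in $Q$, in either orientation. Because $H^2(D;\Z)=0$, there is an integral $1$-cochain $\theta$ on $D$ whose coboundary is $\pm1$ on $t$ and $0$ on the other triangles. Summing over $D$ gives $\theta(e')-\theta(e'')=\pm 1$. Let $A$ be the free abelian group on the vertices, and define $P\to A\oplus\Z$ by sending $1$ to $0$ and $x\colon u\to v$ to $(v-u,\theta(x))$. This map is injective, and it preserves all products except those coming from $t$.

(3) By Lemma \ref{lem:ispree}, a reduced strip of length $\ell+2$ would give $\ell$ consecutive edges of a zigzag which all differ from $e$.

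(4) By Lemma \ref{lem:ispree}, a reduced strip $(a,b,c,d)$ follows a segment $v_0,\ldots,v_4$ of a zigzag. Then $v_0,v_1,v_3,v_4$ is a path without backtracking in the link of $v_2$. This link is a cycle of length at least $5$, so $v_0\neq v_4$ and $v_0v_2v_4$ is not a triangle. The edges $ab\colon v_0\to v_2$ and $cd\colon v_2\to v_4$ therefore have no product.
\end{proof}

\subsection{Examples}

It remains to find spheres in which one edge lies on every zigzag. Spheres with few zigzags are well studied, for instance odd bipyramids in \cite{PT} and duals of fullerenes in \cite{DDF}, but we verify what we need directly. The reverse of a zigzag is a zigzag. A list of zigzags is therefore complete, up to shift and reversal, as soon as each triangle occurs in it with each of its three vertices in the middle position.

\begin{ex}\label{ex:bipyramid}
Let $\Sigma$ be the pentagonal bipyramid. Its vertices are $N$, $S$, and the elements of $\Z/5$, and its triangles are $\{N,i,i+1\}$ and $\{S,i,i+1\}$. It has $15$ edges, and its vertices have degrees $4$ and $5$. Let $e=\{0,1\}$.

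Write $c_j=N$ for $j$ even and $c_j=S$ for $j$ odd. Concatenating the blocks $(c_j,2j,2j+1)$ for $j\in\Z$ gives the zigzag
\[
\ldots,N,\mathbf{0},\mathbf{1},S,2,3,N,4,0,S,1,2,N,3,4,S,\mathbf{0},\mathbf{1},N,2,3,\ldots
\]
Its ordered triangles are
\[
(c_j,2j,2j+1),\qquad (2j,2j+1,c_{j+1}),\qquad (2j+1,c_{j+1},2j+2).
\]
The pair $(c_j,2j)$ takes all ten values in $\{N,S\}\times\Z/5$, so every triangle occurs with every middle vertex, and this zigzag is the only one. Every fifteenth edge is $e$. Hence $P(\Sigma,e)$, which has $2\cdot 16+1=33$ elements, satisfies $\aT_{14}$.

The failure of embedding is easy to see here. Both copies of $0\to 1$ are inverse in the universal group to the product along $1\to2\to3\to4\to0$, one by the triangles around $N$ and the other by the triangles around $S$.
\end{ex}

\begin{ex}\label{ex:antiprism}
Let $k\geq 6$ be not divisible by $5$, and let $\Sigma$ be the antiprism over a $k$-gon with a pyramid on each end. Its vertices are $N$, $S$, and the elements of $\Z/2k$. With $c_i$ as above, its triangles are $\{i,i+1,i+2\}$ and $\{c_i,i,i+2\}$. It has $6k$ edges and $4k$ triangles, and its vertices have degrees $5$ and $k$. Let $e=\{0,1\}$.

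One zigzag is $\ldots,0,1,2,3,\ldots$, in which $e$ recurs every $2k$ steps. A second is the concatenation of the blocks
\[
(i,\ c_i,\ i+2,\ i+4,\ i+3)\qquad\text{for } i=\ldots,0,5,10,\ldots.
\]
Since $5$ is prime to $2k$, the index $i$ runs through all of $\Z/2k$, so $e$ recurs every $10k$ steps as the edge $\{i+4,i+3\}$. The ordered triangles
\[
(i,c_i,i+2),\qquad (c_i,i+2,i+4),\qquad (i+3,i+5,c_{i+5})
\]
of the second zigzag account for all three middle vertices of each triangle containing $N$ or $S$. Its ordered triangles $(i+2,i+4,i+3)$ and $(i+4,i+3,i+5)$ account for two middle vertices of each remaining triangle, and the first zigzag accounts for the third. There are thus no other zigzags, and $P(\Sigma,e)$, which has $12k+3$ elements, satisfies $\aT_{10k-1}$.
\end{ex}

Applying Proposition \ref{prop:sphere} to these examples proves our first theorem.

\begin{thm}\label{thm:counter}
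There is a non-embeddable $\aT_{14}$-pree with $33$ elements. For every $k\geq 6$ not divisible by $5$, there is a non-embeddable pree with $12k+3$ elements which satisfies $\aK$ and $\aT_{10k-1}$, and in which every set of fewer than $2k$ elements embeds in a group.
\end{thm}

In particular, $\aT_n$ does not imply embeddability for any $n\geq 14$, and $\aT_n$ together with $\aK$ does not imply it for any $n\geq 59$.

\section{Weights and their transfer}\label{sec:weights}

We now develop a way to move a cocycle along reduced strips. A cocycle does not record the direction in which it is to be moved, so we work with a refinement which we call a weight. Throughout this section, $E$ is a finite pree with many objects, $M$ is an abelian group, and $d\geq 1$. The application to universal groups needs only $d=2$ and $M=\Z$.

\subsection{Partitions and weights}

A \emph{clique} is a nonempty set of pairwise adjacent arrows with a common source. If $C$ is a clique and $x\in C$, then $x^{-1}C$ is a clique containing an identity, by Lemma \ref{lem:basic}. We say that it is obtained by \emph{moving the base point to $x$}. By the same lemma, moving to $x$ and then to the image of $y$ is the same as moving directly to $y$. Moving the base point does not change the targets of the arrows.

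\begin{defn}
A \emph{$k$-partition} is a tuple $(S_0,\ldots,S_k)$ of nonempty, pairwise disjoint sets whose union is a clique. We identify it with the tuples obtained from it by moving the base point. A \emph{$k$-simplex} is a $k$-partition into singletons, written $(x_0,\ldots,x_k)$.
\end{defn}

For an $M$-valued function $\alpha$ on $k$-partitions and an $M$-valued function $\varphi$ on $(k-1)$-simplices, we define functions on $k$-simplices by
\begin{align*}
(\Alt\alpha)(x_0,\ldots,x_k)&=\sum_{\pi}\sgn(\pi)\,\alpha(x_{\pi(0)},\ldots,x_{\pi(k)}),\\
(\delta\varphi)(x_0,\ldots,x_k)&=\sum_{j=0}^k(-1)^j\varphi(x_0,\ldots,\widehat{x_j},\ldots,x_k),
\end{align*}
where $\pi$ runs over the permutations of $\{0,\ldots,k\}$.

\begin{defn}
A \emph{weight} of degree $d$ is an $M$-valued function $\gamma$ on $d$-partitions such that
\begin{equation}\label{eq:weight}
\gamma(S_0,\ldots,S_d)=\sum_{i=0}^d\gamma(S_0,\ldots,S_i\cup\{u\},\ldots,S_d)
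\end{equation}
whenever $u$ lies outside $S_0\cup\cdots\cup S_d$ and is adjacent to all of its elements.
\end{defn}

\begin{ex}\label{ex:coloring}
Color the objects of $E$ with the colors $0,\ldots,d$. Let $\gamma(S_0,\ldots,S_d)=1$ if, for each $i$, every arrow in $S_i$ has a target of color $i$, and let $\gamma(S_0,\ldots,S_d)=0$ otherwise. Then $\gamma$ is a $\Z$-valued weight, because the target of $u$ has exactly one color.
\end{ex}

\subsection{The transfer}

Let $T=(T_1,\ldots,T_d)$ be a $(d-1)$-partition, with its base point chosen so that its union contains an identity. Denote by $L(T)$ the set of all $S$ such that $(S,T)=(S,T_1,\ldots,T_d)$ is a $d$-partition. We say that $S$ \emph{excludes} a set $V$ if each element of $V$ fails to be adjacent to at least one element of $S$. Finally, write $\varepsilon(S)=(-1)^{|S|-1}$.

\begin{defn}
Given a weight $\gamma$ of degree $d$, define a function $h\gamma$ on $(d-1)$-partitions and a function $\tau\gamma$ on $d$-partitions by
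\[
h\gamma(T)=\sum_{S\in L(T)}\varepsilon(S)\,\gamma(S,T),\qquad
\tau\gamma(T,V)=\sum_{\substack{S\in L(T)\\ S\text{ excludes }V}}\varepsilon(S)\,\gamma(S,T),
\]
where in both formulas the base point lies in the union of $T$. We call $\tau\gamma$ the \emph{transfer} of $\gamma$.
\end{defn}

The sums are finite because $E$ is. To see that they do not depend on the base point, let $C$ be the union of $T$ and let $x\in C$. Since $C$ contains an identity, $x^{-1}C$ contains $x^{-1}$. The common neighbors of $C$ thus lie in $N(x)$, and those of $x^{-1}C$ lie in $N(x^{-1})$. Lemma \ref{lem:basic}(2) identifies these two sets of common neighbors together with their adjacency relations.

The following proposition is the main computation of the paper.

\begin{prop}\label{prop:transfer}
If $\gamma$ is a weight of degree $d$, then so is $\tau\gamma$, and
\[
\delta\Alt(h\gamma)=\Alt\gamma+(-1)^d\Alt(\tau\gamma).
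\]
\end{prop}

\begin{proof}
Let $T$ be as above, and let $u$ lie outside the union of $T$ and be adjacent to all of its elements. Write $T^i$ for the result of adding $u$ to $T_i$. The set $L(T^i)$ does not depend on $i$, and we denote it by $L_u$. Each member of $L(T)$ is of exactly one of four kinds:
\begin{enumerate}
\item[(a)] the set $\{u\}$;
\item[(b)] a set which excludes $\{u\}$;
\item[(c)] a set $S\in L_u$;
\item[(d)] a set $S\cup\{u\}$ with $S\in L_u$.
\end{enumerate}
For $S\in L_u$, equation \eqref{eq:weight} combines the terms of kinds (c) and (d):
\begin{equation}\label{eq:pair}
\varepsilon(S)\,\gamma(S,T)+\varepsilon(S\cup\{u\})\,\gamma(S\cup\{u\},T)=\sum_{i=1}^d\varepsilon(S)\,\gamma(S,T^i).
\end{equation}

We first show that $\tau\gamma$ is a weight. Suppose that $(T,V)$ is a $d$-partition, and that $u$ also lies outside $V$ and is adjacent to all of its elements. Then $\{u\}$ does not exclude $V$, since $V$ is nonempty. The sets of kind (b) which exclude $V$ are the sets which exclude $V\cup\{u\}$. For $S\in L_u$, the set $S\cup\{u\}$ excludes $V$ if and only if $S$ does. Summing \eqref{eq:pair} over those $S\in L_u$ which exclude $V$ therefore gives
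\[
\tau\gamma(T,V)=\tau\gamma(T,V\cup\{u\})+\sum_{i=1}^d\tau\gamma(T^i,V),
\]
which is \eqref{eq:weight} for $\tau\gamma$.

If we instead sum \eqref{eq:pair} over all of $L_u$ and add the terms of kinds (a) and (b), we get
\begin{equation}\label{eq:homotopy}
h\gamma(T)=\gamma(\{u\},T)+\tau\gamma(T,\{u\})+\sum_{i=1}^d h\gamma(T^i).
\end{equation}
Given a $d$-simplex $(x_0,\ldots,x_d)$ and a permutation $\pi$, move the base point to $x_{\pi(1)}$ and apply \eqref{eq:homotopy} with $u=x_{\pi(0)}$ and $T=(x_{\pi(1)},\ldots,x_{\pi(d)})$. Multiply by $\sgn(\pi)$ and sum over $\pi$. Grouping by the value of $\pi(0)$ shows that the left side becomes $\delta\Alt(h\gamma)$. The first two terms on the right become $\Alt\gamma$ and $(-1)^d\Alt(\tau\gamma)$. The terms $h\gamma(T^i)$ cancel in pairs, because exchanging $\pi(0)$ and $\pi(i)$ changes the sign and leaves $T^i$ unchanged.
\end{proof}

\subsection{Supports}

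We next keep track of where the transfer is nonzero. We say that a $d$-simplex $(t_1,\ldots,t_d,v)$ \emph{follows} a $d$-simplex $(s,t_1,\ldots,t_d)$, both written with base point $t_1$, if $s\not\sim v$. A \emph{gallery} is a sequence of $d$-simplices, each of which follows the one before.

\begin{rmk}\label{rmk:gallery}
For $d=2$, the two simplices have the form $(a^{-1},1,b)$ and $(1,b,bc)$ with $ab$ and $bc$ defined, and the condition $a^{-1}\not\sim bc$ says that $abc$ is undefined. A gallery of $k+1$ such simplices therefore determines a reduced strip of length $k+2$.
\end{rmk}

We say that $(x_0,\ldots,x_d)$ is \emph{carried by} $\gamma$ if there is a $d$-partition with $x_i\in S_i$ for all $i$ and $\gamma(S_0,\ldots,S_d)\neq0$.

\begin{lem}\label{lem:support}
Every simplex carried by $\tau\gamma$ follows a simplex carried by $\gamma$.
\end{lem}

\begin{proof}
Suppose that $\tau\gamma(T,V)\neq0$, with $t_i\in T_i$ and $v\in V$, and take $t_1$ as the base point. Some $S\in L(T)$ excludes $V$ and has $\gamma(S,T)\neq0$. Choose $s\in S$ which is not adjacent to $v$. Then $(s,t_1,\ldots,t_d)$ is the required simplex.
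\end{proof}

\begin{cor}\label{cor:primitive}
Suppose that every gallery of $d$-simplices in $E$ has at most $n+1$ terms, and let $\gamma$ be a weight of degree $d$. Then $\Alt\gamma=\delta\Phi$ for an alternating function $\Phi$ on $(d-1)$-simplices with the following property. Any simplex on which $\Phi$ is nonzero consists, up to order, of the last $d$ entries of the last term of a gallery whose first term is carried by $\gamma$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:support}, a simplex carried by $\tau^k\gamma$ ends a gallery of $k+1$ terms whose first term is carried by $\gamma$. In particular, $\tau^{n+1}\gamma=0$. Set
\[
\Phi=\sum_{k=0}^{n}(-1)^{(d+1)k}\Alt(h\tau^k\gamma).
\]
By Proposition \ref{prop:transfer}, the sum $\delta\Phi$ telescopes to $\Alt\gamma$. If $\Phi$ is nonzero on a simplex, then $\tau^k\gamma(S,t_1,\ldots,t_d)\neq0$ for some $k$, some $S$, and some ordering $(t_1,\ldots,t_d)$ of that simplex. For any $s\in S$, the simplex $(s,t_1,\ldots,t_d)$ is then carried by $\tau^k\gamma$.
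\end{proof}

\section{The universal group of a $\aT_n$-pree}\label{sec:universal}

In this section, we apply the transfer to the weight of a coloring. The result is a version of Sperner's lemma in which the tricolored triangle is found near the boundary loop, and a suitable coloring then shows that the Cayley graph is a quasi-tree. Until the statement of Theorem \ref{thm:quasitree}, we fix a $\aT_n$-pree $P$ such that $P\to U(P)$ is finite-to-one, and we write $G=U(P)$.

\subsection{A Sperner lemma}

Suppose that the elements of $G$ are colored with the colors $0$, $1$, and $2$. For $g,g'\in G$, let $\theta(g,g')$ be $1$ if their colors are $(1,2)$, let it be $-1$ if their colors are $(2,1)$, and let it be $0$ otherwise.

\begin{prop}\label{prop:sperner}
Let $g_0,g_1,\ldots,g_r=g_0$ be a loop in the Cayley graph such that $\sum_i\theta(g_{i-1},g_i)\neq0$. Then some $g_i$ is within distance $n$ of a vertex of color $1$ which has neighbors of colors $0$ and $2$.
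\end{prop}

\begin{proof}
Choose $x_i\in P$ with $g_{i-1}\bar x_i=g_i$. The word $[x_1]\cdots[x_r]$ is trivial in $G$, so it is joined to the empty word by a finite sequence of words, each obtained from the previous one by a relation from Subsection \ref{sub:universal}. Let $F\subseteq G$ be the finite set of elements $g_0\bar w$, where $w$ is a prefix of one of these words and $\bar w$ is its value in $G$.

Define a pree $E$ with object set $F$, whose arrows $g\to g'$ are the elements $x\in P$ with $g\bar x=g'$. Two consecutive arrows have a product exactly when they have one in $P$. Since $P\to G$ is finite-to-one, $E$ is finite. A reduced strip in $E$ is also one in $P$, so by $\aT_n$ and Remark \ref{rmk:gallery}, a gallery of $2$-simplices in $E$ has at most $n+1$ terms.

Let $\gamma$ be the weight of degree $2$ given by the coloring, as in Example \ref{ex:coloring}, and regard $\theta$ as a function on $1$-simplices by evaluating it on targets. We have $\delta\theta=\Alt\gamma$. Indeed, both sides are alternating, both equal $1$ on a simplex colored $(0,1,2)$, and both vanish when a color is repeated. Let $\Phi$ be the function from Corollary \ref{cor:primitive}, so that $\varphi=\theta-\Phi$ is alternating and $\delta\varphi=0$.

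Write $\varphi(x)=\varphi(1,x)$ for a non-identity arrow $x$, and put $\varphi(1)=0$. We claim that $\varphi(xy)=\varphi(x)+\varphi(y)$ whenever $xy$ is defined in $E$. This is clear if $x$ or $y$ is an identity. If $xy$ is an identity, it holds because $\varphi$ is alternating. Otherwise it is the equation $\delta\varphi(1,x,xy)=0$.

Each word in our sequence, read from $g_0$, traces a path in $E$. By the claim, the sum of $\varphi$ along this path is the same for all of the words, so it is zero. Since $\theta$ has nonzero sum along the original loop, $\Phi$ must be nonzero on one of its arrows.

Corollary \ref{cor:primitive} now gives a gallery with $k+1\leq n+1$ terms. The corresponding strip passes through objects $v_0,\ldots,v_{k+2}$, where $v_0,v_1,v_2$ have colors $0,1,2$ and $v_{k+1}$ lies on the loop. As $\dist(v_1,v_{k+1})\leq k\leq n$, the vertex $v_1$ is the one we want.
\end{proof}

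\subsection{Bottlenecks}

We can now show that no path avoids a large ball centered on a geodesic with the same endpoints.

\begin{prop}\label{prop:bottleneck}
Let $p$ be a geodesic in the Cayley graph from a vertex $x$ to a vertex $y$, and let $m$ be a vertex of $p$. Then every edge path $q$ from $x$ to $y$ has a vertex within distance $3n+1$ of $m$.
\end{prop}

\begin{proof}
Suppose that $q$ has no such vertex, so that in particular $m\neq y$. Give a vertex $v$ the color
\[
\begin{cases}
0&\text{if }\dist(m,v)>2n+1,\\
1&\text{if }\dist(m,v)\leq 2n+1\text{ and }\dist(x,v)\leq\dist(x,m),\\
2&\text{if }\dist(m,v)\leq 2n+1\text{ and }\dist(x,v)>\dist(x,m).
\end{cases}
\]
Consider the loop which follows $p$ and returns along $q$. Every vertex of $q$ has color $0$, and the only edge of $p$ on which $\theta$ is nonzero is the one leaving $m$. The sum of $\theta$ along the loop is therefore $1$.

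By Proposition \ref{prop:sperner}, there are a vertex $w$ of the loop and a vertex $v$ of color $1$, with neighbors of colors $0$ and $2$, such that $\dist(v,w)\leq n$. These neighbors force
\[
\dist(m,v)=2n+1\qquad\text{and}\qquad\dist(x,v)=\dist(x,m).
\]
The first equation gives $\dist(m,w)\leq 3n+1$, so $w$ is not on $q$ and must be on $p$. The second then gives
\[
\dist(m,w)=|\dist(x,w)-\dist(x,m)|=|\dist(x,w)-\dist(x,v)|\leq n.
\]
Hence $\dist(m,v)\leq 2n$, a contradiction.
\end{proof}

Passing from vertices to arbitrary points of the graph only increases the constant by a bounded amount, so fact (1) of Subsection \ref{sub:quasitrees} yields our second theorem.

\begin{thm}\label{thm:quasitree}
Let $P$ be a $\aT_n$-pree whose map to its universal group $U(P)$ is finite-to-one, as happens when $P$ is finite or embeddable. Then the Cayley graph of $U(P)$ with respect to $P$ is quasi-isometric to a tree.
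\end{thm}

\subsection{Finite prees}

For finite prees, this geometric statement determines the class of universal groups.

\begin{cor}\label{cor:vfree}
For every $n\geq1$, the universal groups of finite $\aT_n$-prees are precisely the finitely generated virtually free groups.
\end{cor}

\begin{proof}
The universal group of a finite $\aT_n$-pree is finitely generated, and it is virtually free by Theorem \ref{thm:quasitree} and fact (2) of Subsection \ref{sub:quasitrees}. Conversely, by \cite{Rimlinger} each such group is the universal group of a finite pree satisfying $\aT_1$, and hence $\aT_n$.
\end{proof}

Whether a finite pree satisfies $\aT_n$ for some $n$ is easy to test. Form the directed graph whose vertices are the pairs $(a,b)$ with $ab$ defined, with an edge $(a,b)\to(b,c)$ when $abc$ is undefined. The condition is that this graph has no directed cycle. For such prees we can solve the embedding problem by the classical argument of McKinsey \cite{McKinsey}.

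\begin{cor}\label{cor:decidable}
A finite pree which satisfies $\aT_n$ for some $n$ is embeddable if and only if it embeds in a finite group. There is an algorithm which, given such a pree, decides whether it is embeddable.
\end{cor}

\begin{proof}
By Corollary \ref{cor:vfree}, the group $U(P)$ is virtually free and hence residually finite. If the finite set $P$ injects into $U(P)$, it therefore injects into a finite quotient. For the algorithm, search in parallel for a product-preserving injection of $P$ into a finite group, and for a derivation of $[a]=[b]$ from the relations of $U(P)$ with $a\neq b$. Exactly one of the two searches succeeds.
\end{proof}

\appendix

\section{Galleries in higher dimensions}\label{sec:higher}

A finite simple graph $\Gamma$ determines a pree with many objects. It has one arrow $u\to v$ whenever the vertices $u$ and $v$ are equal or joined by an edge, and a product $u\to v\to w$ is defined whenever there is an arrow $u\to w$. Its $d$-partitions are the ordered partitions of cliques of $\Gamma$ into $d+1$ parts. A gallery of $d$-simplices, or \emph{$d$-gallery}, is a sequence of vertices in which any $d+1$ consecutive terms are distinct and form a clique, while $v_i$ and $v_{i+d+1}$ are always distinct and not joined.

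The clique complex of a chordal graph has no homology in positive degrees, which is the topological content of one direction of Fr\"oberg's theorem \cite{Froberg}. See \cite{ANS} for homological notions of higher chordality. Section \ref{sec:weights} gives a combinatorial sufficient condition for vanishing in every degree.

\begin{thm}
Let $d\geq1$, and suppose that the finite graph $\Gamma$ has no infinite $d$-gallery. If $X$ is the clique complex of an induced subgraph of $\Gamma$, then $H^k(X;M)=0$ for all $k\geq d$ and all abelian groups $M$.
\end{thm}

\begin{proof}
The hypothesis passes to induced subgraphs. It also passes from $d$ to $d+1$, since deleting every $(d+2)$nd vertex from a $(d+1)$-gallery leaves a $d$-gallery. We may thus assume that $X$ is the clique complex of $\Gamma$ and that $k=d$. No simplex can occur twice in a $d$-gallery, as we could then repeat the segment between the two occurrences forever. Galleries therefore have bounded length, and by Corollary \ref{cor:primitive} it suffices to write each alternating $d$-cocycle $\omega$ as $\Alt\gamma$ for some weight $\gamma$.

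Extend $\omega$ multilinearly to integer combinations of the vertices of any clique. If each of $w_1,\ldots,w_d$ has coefficient sum zero, the cocycle condition shows that $\Omega(w_1,\ldots,w_d)=\omega(x,w_1,\ldots,w_d)$ does not depend on the vertex $x$ of the clique. Order the vertices of $\Gamma$. If $\max S_{i-1}<\min S_i$ for all $i$, put
\[
\gamma(S_0,\ldots,S_d)=\Omega(\min S_1-\max S_0,\ \ldots,\ \min S_d-\max S_{d-1}),
\]
and otherwise put $\gamma(S_0,\ldots,S_d)=0$. Evaluating on increasing simplices shows that $\Alt\gamma=\omega$.

It remains to check \eqref{eq:weight}. If the parts are not in increasing order, every term vanishes. Suppose that they are. If $\max S_{i-1}<u<\min S_i$ for some $i$, only the terms adding $u$ to $S_{i-1}$ or to $S_i$ survive, and they sum to the left side by linearity in the $i$th argument. For any other $u$, only one part can receive $u$ without breaking the order, and adding $u$ to it leaves the arguments of $\Omega$ unchanged.
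\end{proof}

\end{document}
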